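\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, indentfirst}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\usepackage{titlesec}
\titleformat{\section}[block]{\bfseries\large}{\thesection.}{0.5em}{}
\titleformat{\subsection}[block]{\bfseries}{\thesubsection .}{0.5em}{\centering}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}

\title{Critical orthonormal Strichartz estimates\\ via a positive definite kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At the time exponent $q=4$, the critical Strichartz estimate for orthonormal systems $(f_j)_j$ in $L^2(\R^d)$ reads
\begin{equation*}
\bigg\Vert\sum_j\lambda_j\Big|e^{it|\nabla|^\mu}|\nabla|^{-s}f_j\Big|^2\bigg\Vert_{L_t^2L_x^{r/2}(\R\times\R^d)}\lesssim\Vert\lambda\Vert_{\ell^2},\qquad s=\frac d2-\frac dr-\frac\mu4.
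\end{equation*}
Gong proved it for $d\geq2$, $\mu>0$, $\mu\neq1$ and $4d/(d-1)<r<\infty$ by bilinear real interpolation. We give a short proof that treats all $\mu\in\R\setminus\{0,1\}$ at once and needs neither interpolation nor square function estimates. We dominate the kernel by a superposition of spatial Gaussians. Positive definiteness then reduces the problem to equal times, where the Hardy--Littlewood--Sobolev inequality in space applies.
\end{abstract}

\section{Introduction.}

Let $d\geq2$ and $\mu\in\R\setminus\{0,1\}$. The \textit{Strichartz estimates} for the fractional Schr\"odinger propagator on $\R^d$ assert that
\begin{equation}\label{classical}
\Big\Vert e^{it|\nabla|^\mu}|\nabla|^{-s_\mu}f\Big\Vert_{L_t^qL_x^r}\lesssim\Vert f\Vert_{L^2},\qquad s_\mu=\frac d2-\frac dr-\frac\mu q.
\end{equation}
They hold, in particular, when $2<q,r<\infty$ and $2/q+d/r\leq d/2$. (See \cite{Strichartz,KT,BLN}.) Up to time reversal, $\mu=2$ gives the free propagator $e^{it\Delta}$. The \textit{orthonormal Strichartz estimates} are the stronger inequalities
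\begin{equation}\label{ortho}
\bigg\Vert\sum_j\lambda_j\Big|e^{it|\nabla|^\mu}|\nabla|^{-s_\mu}f_j\Big|^2\bigg\Vert_{L_t^{q/2}L_x^{r/2}}\lesssim\Vert\lambda\Vert_{\ell^\alpha}.
\end{equation}
Following \cite{Gong1}, we say that $\mathcal{O}_\mu(q,r,\alpha)$ holds if (\ref{ortho}) is valid for all orthonormal systems $(f_j)\subset L^2(\R^d)$ and all complex sequences $\lambda\in\ell^\alpha$. The case $\alpha=1$ is equivalent to (\ref{classical}), and the problem is to make $\alpha$ as large as possible.

These estimates originate in work of Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS} on systems of fermions, where $\mu=2$ and $s_\mu=0$. For data with positive regularity, Bez--Hong--Lee--Nakamura--Sawano obtained the following. (See \cite{BLN} for fractional propagators.)

\begin{thm}[\cite{BHLNS}]\label{review}
Let $d\geq2$, $2<q,r<\infty$ and $2/q+d/r<d/2$.
\begin{itemize}
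\item[(I).] If $r<dq/(d-1)$, then $\mathcal{O}_2(q,r,\alpha)$ holds exactly for $1\leq\alpha\leq\alpha_0$, where $d/\alpha_0=2/q+2d/r$.
\item[(II).] If $r>dq/(d-1)$, then $\mathcal{O}_2(q,r,\alpha)$ holds for $1\leq\alpha<q/2$ and fails for $\alpha>q/2$.
\end{itemize}
\end{thm}

Part (II) leaves out the critical exponent $\alpha=q/2$. Gong \cite[Theorems 1.3 and 1.4]{Gong1} reached it at $q=4$ for all $\mu>0$, $\mu\neq1$, and covered negative $\mu$ in \cite{Gong2}. The purpose of this note is to give a simpler proof of that result.

\begin{thm}[\cite{Gong1,Gong2}]\label{main}
If $d\geq2$, $\mu\in\R\setminus\{0,1\}$ and $4d/(d-1)<r<\infty$, then $\mathcal{O}_\mu(4,r,2)$ holds.
\end{thm}

We know of the following earlier arguments. For $\mu=2$, Gong \cite[Section 2]{Gong1} combines the Sobolev embedding with a homogeneous version of a density estimate of Chen--Hong--Pavlovi\'c \cite{CHP}, whose proof uses the quadratic form of the phase. For general $\mu$, the proof in \cite{Gong1} splits the kernel into stationary and non-stationary parts, which leads to six bilinear forms. These are decomposed dyadically in time and summed by the bilinear real interpolation method of Keel--Tao \cite{KT}. Feng--Lee--Lee \cite{FLL} adapted the $q=4$ argument and went on to prove $\mathcal{O}_2(q,r,q/2)$ in the whole range (II) for $d\geq3$. Gong \cite{Gong2} then treated that range for all $\mu\neq0,1$ and $d\geq2$, using annular Schatten estimates, real interpolation, a Schatten bound for frequency blocks and the vector-valued Littlewood--Paley inequality. The remaining boundary cases for $\mu=2$ are settled in \cite{GHT}.

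Our argument is confined to $q=4$. It rests on one observation: the kernel of the problem has a majorant whose square is positive definite in $x$ at each fixed time. This allows us to integrate out the time difference first. No splitting into cases is needed, and the range of $r$ appears as the convergence condition of a single integral.

\begin{rem}
The reduction to a Hilbert--Schmidt norm is the simplest case of the duality in \cite{FLLS,FS}. As in \cite{Gong1}, we start from this reduction and estimate each frequency scale of the kernel in absolute value. The idea of finishing with a Sobolev-type inequality in space also appears in \cite[Section 2]{Gong1}; see Remark \ref{energyremark}. Producing positive definite functions from Gaussians is classical \cite{Schoenberg}, and passing to a majorant before applying Plancherel's theorem is a familiar device (see, for example, \cite{KV}). What we add is the majorant (\ref{G}) and its use in place of interpolation.
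\end{rem}

We quote two textbook facts. The first is the decay of the Fourier transform of a smooth measure on a hypersurface with non-vanishing Gaussian curvature \cite[Chapter VIII, Theorem 1]{Stein}. If $\Omega\subset\R^d$ is open, $\phi\in C^\infty(\Omega)$ is real with $\det\nabla^2\phi\neq0$ on $\Omega$, and $\beta\in C_c^\infty(\Omega)$, then
\begin{equation}\label{decay}
\bigg|\int_{\Omega}e^{i(x\cdot\xi+t\phi(\xi))}\beta(\xi)\,d\xi\bigg|\lesssim_{\phi,\beta}(1+t^2+|x|^2)^{-d/4}.
\end{equation}
The second is the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}. If $0<a<d$ and $2/p+a/d=2$, then for $g\geq0$,
\begin{equation}\label{HLS}
\int_{\R^{2d}}\frac{g(x)g(y)}{|x-y|^a}\,dxdy\lesssim\Vert g\Vert_{L^p}^2.
\end{equation}

Below, implicit constants depend only on $d$, $\mu$, $r$ and one fixed bump function. The Fourier transform is unitary, and $z=(t,x)$, $z'=(t',y)$ denote points of $\R^{1+d}$. Let $\mathcal{D}$ be the dense subspace of those $f\in L^2$ for which $\widehat f$ has compact support in $\R^d\setminus\{0\}$. With $s=d/2-d/r-\mu/4$, we put
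\begin{equation*}
Uf(z)=e^{it|\nabla|^\mu}|\nabla|^{-s}f(x)=(2\pi)^{-d/2}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|^\mu)}|\xi|^{-s}\widehat f(\xi)\,d\xi,\qquad f\in\mathcal{D}.
\end{equation*}
The proof will show that $U$ extends to a bounded operator $L^2\to L_t^4L_x^r$, and (\ref{ortho}) refers to this extension. For $\mu>0$ we have $s<d/2$, so the formula defines a continuous map $L^2\to\mathcal{S}'(\R^{1+d})$ and the extension is the usual one.

\section{A proof of Theorem \ref{main} using a positive definite majorant.}

Set $a=4d/r$ and $1/p=1-2/r$. The assumption on $r$ and the definition of $s$ give
\begin{equation}\label{exponents}
0<a<d-1,\qquad \frac2p+\frac ad=2,\qquad d-2s=\frac{a+\mu}{2}.
\end{equation}
Fix a non-negative $\psi\in C_c^\infty((1,2))$ with $\int_0^\infty\psi(u)\,du/u=1$. For $R>2$, define
\begin{equation*}
\chi_R(\xi)=\int_{1/R}^R\psi\Big(\frac{|\xi|}{N}\Big)\frac{dN}{N},\qquad K_R(t,x)=\int_{\R^d}e^{i(x\cdot\xi+t|\xi|^\mu)}|\xi|^{-2s}\chi_R(\xi)\,d\xi.
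\end{equation*}
The cutoff $\chi_R$ is non-negative, has compact support away from the origin, and equals $1$ for $2/R\leq|\xi|\leq R$. The theorem reduces to the following bound.

\begin{lem}\label{form}
For every bounded, compactly supported $V\geq0$ on $\R^{1+d}$, and uniformly in $R$,
\begin{equation*}
\int_{\R^{2d+2}}V(z)V(z')|K_R(z-z')|^2\,dzdz'\lesssim\Vert V\Vert_{L_t^2L_x^p}^2.
\end{equation*}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Lemma \ref{form}]
We may replace $\lambda_j$ by $|\lambda_j|$. Consider first a finite orthonormal system in $\mathcal{D}$, and take $R$ so large that $\chi_R=1$ on the support of every $\widehat{f_j}$. For $V$ as in the lemma, write
\begin{equation*}
e_z(\xi)=e^{i(x\cdot\xi+t|\xi|^\mu)}|\xi|^{-s}\chi_R(\xi)^{1/2},\qquad H(\xi,\eta)=\int_{\R^{1+d}}V(z)e_z(\xi)\overline{e_z(\eta)}\,dz.
\end{equation*}
Then $Uf_j(z)=(2\pi)^{-d/2}\int e_z\widehat{f_j}\,d\xi$. The functions $\widehat{f_j}(\xi)\overline{\widehat{f_j}(\eta)}$ are orthonormal in $L^2(\R^{2d})$, so the Cauchy--Schwarz inequality gives
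\begin{equation*}
(2\pi)^d\int_{\R^{1+d}}V\sum_j\lambda_j|Uf_j|^2\,dz=\int_{\R^{2d}}H(\xi,\eta)\sum_j\lambda_j\widehat{f_j}(\xi)\overline{\widehat{f_j}(\eta)}\,d\xi d\eta\leq\Vert H\Vert_{L^2}\Vert\lambda\Vert_{\ell^2}.
\end{equation*}
Since $\int e_z\overline{e_{z'}}\,d\xi=K_R(z-z')$, Fubini's theorem shows that $\Vert H\Vert_{L^2}^2$ is the integral in Lemma \ref{form}. Taking the supremum over $V$ with $\Vert V\Vert_{L_t^2L_x^p}\leq1$, we obtain (\ref{ortho}) with $q=4$ and $\alpha=2$ for such systems.

The case of one function shows that $U$ extends boundedly from $L^2$ to $L_t^4L_x^r$. By density and the Gram--Schmidt process, every finite orthonormal system in $L^2$ is a limit of orthonormal systems in $\mathcal{D}$, so it satisfies the same estimate. Infinite systems follow by monotone convergence.
\end{proof}

We construct the majorant of $K_R$ in Subsection \ref{s1} and use it to prove Lemma \ref{form} in Subsection \ref{s2}.

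\subsection{A majorant for the oscillatory kernel.}\label{s1}

Define $G:\R^{1+d}\to(0,\infty]$ by
\begin{equation}\label{G}
G(t,x)=\int_0^\infty\frac{N^{(a+\mu)/2}}{(1+N^{2\mu}t^2+N^2|x|^2)^{d/4}}\,\frac{dN}{N}.
\end{equation}

\begin{lem}\label{majorant}
The function $G$ has the following properties.
\begin{itemize}
\item[(i)] $|K_R(t,x)|\lesssim G(t,x)$, uniformly in $R$.
\item[(ii)] $\int_\R G(t,x)^2\,dt\lesssim|x|^{-a}$ for $x\neq0$.
\item[(iii)] For each $t$, there is a measurable $w_t\geq0$ such that $G(t,x)=\int_0^\infty e^{-u|x|^2}w_t(u)\,du$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Inserting the definition of $\chi_R$ and rescaling $\xi$, we find
\begin{equation*}
K_R(t,x)=\int_{1/R}^RN^{d-2s}k(N^\mu t,Nx)\frac{dN}{N},\qquad k(t,x)=\int_{\R^d}e^{i(x\cdot\xi+t|\xi|^\mu)}|\xi|^{-2s}\psi(|\xi|)\,d\xi.
\end{equation*}
The Hessian of $|\xi|^\mu$ has determinant $\mu^d(\mu-1)|\xi|^{d(\mu-2)}\neq0$. Hence (\ref{decay}) applies to $k$, and (i) follows because $d-2s=(a+\mu)/2$.

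(ii) As $d\geq2$, the constant $c_d=\int_\R(1+t^2)^{-d/2}dt$ is finite, and
\begin{equation*}
\int_\R(1+N^{2\mu}t^2+N^2|x|^2)^{-d/2}\,dt=c_dN^{-\mu}(1+N^2|x|^2)^{-(d-1)/2}.
\end{equation*}
By Minkowski's inequality,
\begin{equation}\label{integral}
\Vert G(\cdot,x)\Vert_{L_t^2}\lesssim\int_0^\infty\frac{N^{a/2}}{(1+N^2|x|^2)^{(d-1)/4}}\frac{dN}{N}=|x|^{-a/2}\int_0^\infty\frac{N^{a/2}}{(1+N^2)^{(d-1)/4}}\frac{dN}{N}.
\end{equation}
The last integral converges because $0<a<d-1$.

(iii) With $b=N^{-2}(1+N^{2\mu}t^2)$, the definition of the Gamma function gives
\begin{equation*}
(1+N^{2\mu}t^2+N^2|x|^2)^{-d/4}=\frac{N^{-d/2}}{\Gamma(d/4)}\int_0^\infty e^{-u|x|^2}e^{-ub}u^{d/4-1}\,du.
\end{equation*}
Substitute this into (\ref{G}) and integrate in $N$ first, using Tonelli's theorem.
\end{proof}

\subsection{The equal-time method.}\label{s2}

\begin{proof}[Proof of Lemma \ref{form}]
For $\tau\in\R$ and non-negative $g,h\in L^1(\R^d)$, put
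\begin{equation*}
Q_\tau(g,h)=\int_{\R^{2d}}G(\tau,x-y)^2g(x)h(y)\,dxdy\in[0,\infty].
\end{equation*}
We claim that
\begin{equation}\label{amgm}
Q_\tau(g,h)\leq\tfrac12Q_\tau(g,g)+\tfrac12Q_\tau(h,h).
\end{equation}
A Gaussian has a positive Fourier transform, so for every $v>0$,
\begin{equation*}
\int_{\R^{2d}}e^{-v|x-y|^2}(g-h)(x)\,(g-h)(y)\,dxdy\geq0.
\end{equation*}
Expanding the product gives (\ref{amgm}) with the kernel $e^{-v|x-y|^2}$ in place of $G(\tau,x-y)^2$. By Lemma \ref{majorant}(iii),
\begin{equation*}
G(\tau,x-y)^2=\int_0^\infty\!\!\int_0^\infty e^{-(u+u')|x-y|^2}w_\tau(u)w_\tau(u')\,dudu',
\end{equation*}
so the claim follows by taking $v=u+u'$ and integrating. All three terms are non-negative, which justifies changing the order of integration here and below.

Write $V_t=V(t,\cdot)$. We apply Lemma \ref{majorant}(i), then (\ref{amgm}), and then Lemma \ref{majorant}(ii):
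\begin{align}
\int_{\R^{2d+2}}V(z)V(z')|K_R(z-z')|^2\,dzdz'
&\lesssim\int_{\R^2}Q_{t-t'}(V_t,V_{t'})\,dtdt'\notag\\
&\leq\int_{\R}\int_\R Q_\tau(V_t,V_t)\,d\tau dt\notag\\
&\lesssim\int_\R\int_{\R^{2d}}\frac{V(t,x)V(t,y)}{|x-y|^a}\,dxdydt.\label{energy}
\end{align}
In the second step, the two terms coming from (\ref{amgm}) are equal after the substitution $\tau=t-t'$. By (\ref{exponents}) and (\ref{HLS}), the last line is $\lesssim\int_\R\Vert V_t\Vert_{L^p}^2\,dt$. This proves Lemma \ref{form}, and with it Theorem \ref{main}.
\end{proof}

\begin{rem}
Estimating the spatial convolution first leaves the non-integrable factor $|t-t'|^{-1}$, which is why interpolation is used in \cite{Gong1}. (See Remark 8 there.) Applying Young's inequality in time first leads instead to $\Vert V\Vert_{L_x^pL_t^2}$, which is a stronger norm than $\Vert V\Vert_{L_t^2L_x^p}$ since $p<2$. Inequality (\ref{amgm}) lets us integrate in time first without exchanging the two norms.
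\end{rem}

\begin{rem}\label{energyremark}
The quantity (\ref{energy}) is a constant multiple of $\Vert|\nabla|^{-(d-a)/2}V\Vert_{L_{t,x}^2}^2$. For $\mu=2$, the resulting bound on $\int V\sum_j\lambda_j|Uf_j|^2$ is the dual form of the Chen--Hong--Pavlovi\'c estimate \cite[Theorem 2.1]{Gong1}, restricted to $V\geq0$. The proof above shows that this restricted form, which is all that Theorem \ref{main} requires, holds for every $\mu\neq0,1$.
\end{rem}

\begin{rem}
The integral in (\ref{integral}) diverges at $a=d-1$ and at $a=0$, that is, at $r=4d/(d-1)$ and at $r=\infty$. The estimate $\mathcal{O}_2(4,r,2)$ is false at both of these exponents. (See \cite{BHLNS} and \cite{Gong2}, respectively.)
\end{rem}

\end{document}
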